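\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal A}
\newcommand{\inv}{^{-1}}

\begin{document}
\title[Binary automata and free groups of even rank]{Binary automata
generating free groups of even rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Steinberg,
Vorobets and Vorobets that each automaton in their family of binary
automata with an even number of states generates a free group, with
the states as a basis. We also recover their theorem on free products
of cyclic groups of order two.
\end{abstract}
\maketitle

\section{Introduction}

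Glasner and Mozes~\cite{GM} were the first to prove that the states
of a finite automaton can generate a non-abelian free group. A much
older candidate, a $3$-state automaton over a binary alphabet due to
Aleshin~\cite{Aleshin}, was shown to generate a free group of rank $3$
by M.~Vorobets and Y.~Vorobets~\cite{VV1}, who went on to treat every
larger odd rank~\cite{VV2}. Together with Steinberg~\cite{SVV}, they
then introduced a family $\mathfrak F$ of connected binary automata,
realizing each even number of states from four on, and proved that the
states of every member of $\mathfrak F$ freely generate a free group.

The strategy, which comes from~\cite{VV1}, is to show that the group
of the dual automaton is transitive on the reduced words having a
given pattern of exponents. In~\cite{SVV} this is deduced from the
corresponding theorem for Aleshin's automaton, which is the hard part
of~\cite{VV1}. The dual of Aleshin's automaton is simulated on certain
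words, and a long case analysis follows, involving both ends of the
pattern, its length and its reversal. Savchuk and
Y.~Vorobets~\cite{SV} later found simpler arguments for a related
family generating free products of groups of order two, but they point
out that their method does not reach the free groups. We know of no
earlier proof for $\mathfrak F$ other than the original one.

In this paper we prove the theorem for all of $\mathfrak F$ directly
from the definitions. The point is to run the induction on a stronger
statement: the stabilizer of a reduced word induces the \emph{full
symmetric group} on the letters of a given sign that can follow it.
The inductive step then requires just one transposition, because the
inductive hypothesis supplies all its conjugates. That step is a
single paragraph, the same for every pattern. It replaces the theorem
on Aleshin's automaton, the simulation, the reversals and the case
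analysis.

Several ingredients are borrowed, and are reproved here. The passage
from transitivity to freeness is that of~\cite{VV1,SVV}. The elements
of the dual group in Lemmas~\ref{perms} and~\ref{parity} were found
in~\cite[Section~3]{SVV}. The passage to free products
follows~\cite{VV2,SVV}. Propagating information along a tree by means
of normal subgroups of local permutation groups is a familiar idea;
see, for example, Burger and Mozes~\cite{BM}. Our contribution is the
stronger statement and its proof, in Subsection~\ref{sub:full}.

Section~2 recalls automata and their duals. Section~3 describes the
family $\mathfrak F$ and the few dual transformations that we use.
The induction and the freeness theorems are in Section~4.

\section{Automaton groups}

We treat only the binary case. For the general theory,
see~\cite{Nek}.

\subsection{Notation for words}
Let $Q$ be a finite set and put $Q^\pm=Q\cup Q\inv$. By a
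\emph{letter} we mean an element of $Q^\pm$, and by a \emph{word} an
element of the free monoid $(Q^\pm)^*$. The empty word is
$\varepsilon$. A word is \emph{reduced} if it has no factor $xx\inv$
with $x\in Q^\pm$. The word $q_1^{e_1}\cdots q_m^{e_m}$, where
$q_j\in Q$ and $e_j=\pm1$, \emph{follows the pattern}
$(e_1,\ldots,e_m)$.

For $Y\subseteq Q$, let $S_Y$ be the group of permutations of $Q$ that
fix every point outside $Y$. A permutation $\theta\in S_Q$ acts on
letters by $\theta(q^e)=\theta(q)^e$, and $\theta^\pm$ denotes the map
that applies $\theta$ to every letter of a word. Permutations of $Q$
and maps on words are composed from right to left.

\subsection{Mealy automata}
Identify $\{0,1\}$ with $\mathbb Z/2\mathbb Z$. An \emph{invertible
binary automaton} consists of a finite set $Q$ of states, transition
maps $\pi_0,\pi_1\colon Q\to Q$ and a map
$\alpha\colon Q\to\{0,1\}$. A state $q$ is \emph{active} if
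$\alpha(q)=1$. States act on binary strings, on the right, by the
length-preserving permutations given recursively by
\[
(is)\cdot q=(i+\alpha(q))\,(s\cdot\pi_i(q)),
\qquad i\in\{0,1\},\ s\in\{0,1\}^*.
\]
Letting $q\inv$ act as the inverse of $q$, we obtain a right action of
words on strings. Put $\alpha(q\inv)=\alpha(q)$, extend $\alpha$
additively to words, and set
\[
q|_i=\pi_i(q),\qquad q\inv|_i=\pi_{i+\alpha(q)}(q)\inv .
\]
Then $(is)\cdot x=(i+\alpha(x))\,(s\cdot x|_i)$ for every letter $x$.

\subsection{The dual automaton}
The dual automaton has states $0,1$ and reads words. It computes the
maps $D_0,D_1$ defined by $D_i(\varepsilon)=\varepsilon$ and
\begin{equation}\label{dual}
D_i(xw)=x|_i\,D_{i+\alpha(x)}(w)
\end{equation}
for a letter $x$ and a word $w$. By induction on the length of $w$,
\begin{equation}\label{section}
(is)\cdot w=(i+\alpha(w))\,(s\cdot D_i(w)).
\end{equation}

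Assume from now on that the automaton is \emph{bireversible}, that is,
both maps $x\mapsto x|_i$ are permutations of $Q^\pm$. Then $D_0$ and
$D_1$ are permutations of the set of words. They generate the
\emph{dual group} $\Delta$, whose elements preserve lengths, patterns
and the prefix relation.

\begin{lemma}\label{basic}
Let $g\in\Delta$ and $m\geq0$.
\begin{enumerate}
\item If a word $w$ of length $m$ is reduced, then so is $g(w)$.
\item If a word $w$ of length $m$ acts trivially on strings, then so
does $g(w)$.
\item For each letter $x$ there are $h\in\Delta$ and a letter $y$ such
that $h(xw)=y\,g(w)$ for all words $w$ of length $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the finite set of words of length $m$, the element $g$ agrees with
a product of positive powers of $D_0$ and $D_1$. Each assertion passes
to products, so we may take $g=D_i$. By~\eqref{dual}, $D_i$ turns a
factor $xx\inv$ into another such factor. It therefore permutes the
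unreduced words of length $m$, and (1) follows. Assertion (2) is
immediate from~\eqref{section}. For (3), take $h=D_{i+\alpha(x)}$.
\end{proof}

\subsection{Local permutation groups}
Given $g\in\Delta$, a word $w$ and a sign $e=\pm1$, there is a unique
$\theta\in S_Q$ such that
\[
g(wq^e)=g(w)\,\theta(q)^e\qquad\text{for all }q\in Q.
\]
We say that $g$ \emph{induces} $\theta$ at $(w,e)$. The permutations
induced at $(w,e)$ by the elements of $\Delta$ fixing $w$ form a group
$L(w,e)$. Since $g$ conjugates the stabilizer of $w$ to that of
$g(w)$, we have
\begin{equation}\label{conj}
L(g(w),e)=\theta\,L(w,e)\,\theta\inv .
\end{equation}

For a reduced word $w$, let $Y(w,e)$ be the set of $q\in Q$ for which
$wq^e$ is reduced. This set omits at most one state, and
$Y(g(w),e)=\theta(Y(w,e))$ by Lemma~\ref{basic}(1). In particular,
$L(w,e)\leq S_{Y(w,e)}$.

\begin{definition}[Full word]
A reduced word $w$ is \emph{full} if $L(w,e)=S_{Y(w,e)}$ for both
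signs $e$.
\end{definition}

By~\eqref{conj}, every word in the $\Delta$-orbit of a full word is
full.

\section{The cast of characters}

\subsection{The family $\mathfrak F$}
Let $n\geq1$ be odd, and put $C=\{c,d_1,\ldots,d_n\}$ and
$Q=\{a,b\}\cup C$. The family $\mathfrak F$ of~\cite{SVV} consists of
the automata whose transition maps are the cycles
\[
\pi_0=(a\,c\,d_1\cdots d_n),\qquad \pi_1=(a\,b\,c\,d_1\cdots d_n),
\]
and whose active states are $a$, $b$ and an arbitrary subset of $C$ of
odd size. In wreath product coordinates these are the automata
\begin{gather*}
a=(01)(c,b),\quad b=(01)(b,c),\quad c=\sigma_0(d_1,d_1),\\
d_k=\sigma_k(d_{k+1},d_{k+1})\quad(1\leq k<n),\qquad
d_n=\sigma_n(a,a),
\end{gather*}
with an odd number of $\sigma_0,\ldots,\sigma_n$ non-trivial. Fix one
such automaton $\Ac$.

Since $a,b$ are active and $\pi_0,\pi_1$ agree on $C$, we have
$q\inv|_i=\pi_{i+1}(q)\inv$ for every state $q$. So $\Ac$ is
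bireversible, and~\eqref{dual} becomes the following rule. For a word
$w=x_1\cdots x_m$, let $\nu_j=0$ if $x_j\in Q$ and $\nu_j=1$ if
$x_j\in Q\inv$. Then
\begin{equation}\label{rule}
D_i\text{ applies }\pi_{i+t_j(w)}\text{ to }x_j,\quad\text{where }
t_j(w)=\nu_j+\alpha(x_1\cdots x_{j-1}).
\end{equation}

\subsection{The supporting players}
Besides $D_0$ and $D_1$, we need two kinds of elements of $\Delta$.
Both appear in~\cite{SVV}.

\begin{lemma}\label{perms}
If $\theta\in S_{\{a,b,c\}}$, then $\theta^\pm\in\Delta$.
\end{lemma}
\begin{proof}
We have $\pi_{i+1}=(b\,c)\,\pi_i=\pi_i\,(a\,b)$ for both values of
$i$, and applying $(a\,b)^\pm$ to a word $w$ changes no $t_j(w)$. Thus
\eqref{rule} gives $D_1=(b\,c)^\pm D_0=D_0\,(a\,b)^\pm$, so $\Delta$
contains $(b\,c)^\pm$ and $(a\,b)^\pm$.
\end{proof}

Call a position in a word \emph{odd} or \emph{even} according to the
parity of the number of letters from $C^\pm$ strictly to its left. Let
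$G_{\mathrm{odd}}$ apply $(a\,b)$ to the letters in odd positions and
leave the others unchanged. Define $G_{\mathrm{even}}$ likewise.

\begin{lemma}\label{parity}
The maps $G_{\mathrm{odd}}$ and $G_{\mathrm{even}}$ belong to
$\Delta$.
\end{lemma}
\begin{proof}
Put $F=(a\,c)^\pm D_0\in\Delta$ and $\rho=(c\,d_1\cdots d_n)$. Since
$(a\,c)\,\pi_i=\rho\,(a\,b)^i$, the map $F$ applies
$\rho\,(a\,b)^{t_j(w)}$ to the $j$th letter of $w$. Now $\rho$ has
order $n+1$ and commutes with $(a\,b)$, so $F^{n+1}$ applies
$(a\,b)^r$ to that letter, where
\[
r=\sum_{k=0}^{n}t_j(F^k(w))\in\mathbb Z/2\mathbb Z .
\]
The term $\nu_j$ contributes equally to all $n+1$ summands, and so
does each earlier letter from $\{a,b\}^\pm$. As $n+1$ is even, these
contributions vanish. Each earlier letter from $C^\pm$ runs once
through $C$ or $C\inv$ as $k$ varies, and so contributes
$\sum_{q\in C}\alpha(q)=1$. Hence $F^{n+1}=G_{\mathrm{odd}}$. Finally,
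$G_{\mathrm{even}}=(a\,b)^\pm G_{\mathrm{odd}}$.
\end{proof}

\section{Freeness results}

\subsection{Every reduced word is full}\label{sub:full}
We start with the base of the induction. Recall that $S_Y$ is
generated by a cycle through all of $Y$ together with a transposition
of two consecutive points of that cycle.

\begin{lemma}\label{base}
Words of length at most one are full.
\end{lemma}
\begin{proof}
Fix a sign $e$. The group $L(\varepsilon,e)$ contains $\pi_1$ and
$(a\,b)$, so it is $S_Q$. Thus $\varepsilon$ is full, and every letter
is in the orbit of some $b^f$ with $f=\pm1$. It remains to treat
$b^f$.

By~\eqref{rule}, one of $D_0,D_1$ applies $\pi_0$ to an initial letter
$b^f$, and so fixes it. At $(b^f,e)$ this element induces $\pi_1$ if
$e=f$ and $\pi_0$ if $e=-f$. Either way, $L(b^f,e)$ contains a cycle
through all of $Y(b^f,e)$ that sends $c$ to $d_1$.

By Lemma~\ref{perms}, $L(d_n^f,e)$ contains $S_{\{a,b,c\}}$. The
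element $(a\,b)^\pm D_0$ sends $d_n^f$ to $b^f$ and induces
$(a\,b)\,\pi_0$ or $(a\,b)\,\pi_1$ at $(d_n^f,e)$. Both of these map
$\{a,b,c\}$ onto $\{a,c,d_1\}$. So $L(b^f,e)$ also contains
$(c\,d_1)$ by~\eqref{conj}, and $b^f$ is full.
\end{proof}

Next we find words after which $a$ and $b$ can be interchanged, no
matter which letter is placed in front.

\begin{lemma}\label{swap}
Each non-empty pattern is followed by a reduced word $u$, ending in a
letter from $C^\pm$, such that $(a\,b)\in L(yu,e)$ for every letter
$y$ and both signs $e$.
\end{lemma}
\begin{proof}
We can follow the pattern by a word $u$ of the form $v$ or
$a^{\pm1}v$, where $v$ is a word of odd length in the two letters $c$
and $d_1\inv$. This word is reduced. If $y\in\{a,b\}^\pm$, then in
$yuq^e$ the first two positions are even and the last is odd. So
$G_{\mathrm{odd}}$ fixes $yu$ and induces $(a\,b)$ at $(yu,e)$. If
$y\in C^\pm$, then the second position is odd and the last is even, so
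$G_{\mathrm{even}}$ does the same.
\end{proof}

\begin{proposition}\label{full}
Every reduced word is full, and $\Delta$ is transitive on the reduced
words following any given pattern.
\end{proposition}
\begin{proof}
If all reduced words of length less than $m$ are full, then any two
reduced words of length $m$ with the same pattern lie in one orbit.
Indeed, we can match their letters one at a time from the left, always
fixing the prefix already matched. It is therefore enough to prove
fullness, and we do so by induction on the length $m$. By
Lemma~\ref{base} we may assume $m\geq2$. By the observation just made,
we need only find one full word for each pattern of length $m$.

Take $u$ from Lemma~\ref{swap} for the pattern with its first entry
deleted, and choose a letter $x$ such that $xu$ is reduced and follows
the whole pattern. Fix a sign $e$ and put $Y=Y(u,e)=Y(xu,e)$. Since
$u$ ends in $C^\pm$, we have $a,b\in Y$. Let $\theta\in S_Y$ be
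arbitrary. As $u$ is full, some $g\in\Delta$ satisfies
$g(uq^e)=u\,\theta(q)^e$ for all $q\in Q$. Lemma~\ref{basic}(3) then
provides $h\in\Delta$ and a letter $y$ with
\[
h(xuq^e)=yu\,\theta(q)^e\qquad\text{for all }q\in Q.
\]
By Lemma~\ref{swap} and~\eqref{conj},
\[
\theta\inv(a\,b)\,\theta\in\theta\inv L(yu,e)\,\theta=L(xu,e).
\]
Thus $L(xu,e)$ contains every transposition in $S_Y$, and $xu$ is
full.
\end{proof}

\subsection{Free groups}
We can now deduce the main theorem of~\cite{SVV}.

\begin{theorem}\label{main}
For every $\Ac\in\mathfrak F$, the group generated by $\Ac$ is free,
with the states of $\Ac$ as a basis. Consequently, each free group of
even rank at least $4$ is freely generated by the states of a
connected automaton over a binary alphabet.
\end{theorem}
\begin{proof}
Suppose that a non-empty reduced word acts trivially. By
Proposition~\ref{full} and Lemma~\ref{basic}(2), so does every reduced
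word with the same pattern. By~\eqref{section}, $\alpha$ vanishes on
all of these words. One of them, say $w$, uses only the letters $a$
and $b\inv$. The set $C$ has even size and an odd number of active
states, so it contains an inactive state $q$. Replacing the first
letter of $w$ by $q$ or $q\inv$, according to its sign, gives a
reduced word with the same pattern and a different value of $\alpha$.
This is a contradiction.

Finally, $\Ac$ is connected because $\pi_1$ is a cycle through all the
states, and $|Q|=n+3$ can be any even number from $4$ on.
\end{proof}

\subsection{Free products of cyclic groups}
Let $\Ac'$ be obtained from $\Ac$ by replacing $\alpha$ with
$\alpha+1$, and let $z$ be the involution that changes every digit of
a binary string. The state $q$ of $\Ac'$ acts as $q'=qz$. The
companion theorem of~\cite{SVV} follows in the usual way.

\begin{theorem}
The transformations $z$ and $q'$, $q\in Q$, are involutions, and the
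group they generate is the free product of the corresponding $n+4$
groups of order two. In particular, $\Ac'$ generates a free product of
$n+3$ groups of order two, one for each state.
\end{theorem}
\begin{proof}
Every state $q$ is active in $\Ac$ or lies in $C$, so
$\pi_{i+\alpha(q)+1}(q)=\pi_i(q)$. Therefore
$(is)\cdot(q')^2=i\,\bigl(s\cdot(\pi_i(q)')^2\bigr)$, and induction on
the length of a string gives $(q')^2=1$ for all $q$.

Let $P$ be the free product of groups of order two with generators
$\hat z$ and $\hat q$, $q\in Q$, and map these to $z$ and $q'$. The
elements of even length in $P$ form a subgroup of index two, generated
by the products $\hat q\hat z$. Their images $q'z=q$ are a basis of a
free group by Theorem~\ref{main}, so our homomorphism is injective on
this subgroup. Its kernel thus has order at most two, and is therefore
central. Since $P$ has trivial centre, the kernel is trivial.
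\end{proof}

\end{document}
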